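\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf A short proof of the Kac-Wakimoto Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Dong, Ren and Xu that the Kac-Wakimoto Hypothesis holds for coset constructions in pseudo unitary modular tensor categories. The hypothesis is reduced to the computation of one partial trace, which is valid in any ribbon fusion category. The dimension formula for the multiplicity objects is recovered as a consequence.
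\end{abstract}
\maketitle

\section{Introduction}

The coset construction \cite{GKO} produces a conformal field theory from a given theory and a subtheory. Its representations are found in the multiplicity spaces that appear when modules of the larger theory are restricted to the smaller one. To control the asymptotics of the characters of these spaces for affine Lie algebras, Kac and Wakimoto \cite{KW} proposed that certain products of entries of the two $S$-matrices are nonnegative. This is the Kac-Wakimoto Hypothesis. Xu studied it for conformal nets \cite{X1,X2}. He found that it can fail, and isolated a normality condition on the subtheory which the counterexamples violate \cite[Sections 1 and 3.1]{X1}.

Dong, Ren and Xu \cite{DRX} proved the hypothesis in the following categorical form. Take pseudo unitary modular tensor categories $\CC_1,\CC_2$ and a regular commutative algebra $A$ in $\CC_1\otimes\CC_2$. Write $W^\alpha$ for the simple objects of $\CC_1$ and $M^i$ for the simple local $A$-modules, and let $\dot s$ and $s$ be the corresponding normalized $S$-matrices. If $W^\alpha$ occurs in $M^i$, and $M^j$ is the module induced from $W^\beta\otimes 1_{\CC_2}$, then
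$$s_{ij}\overline{\dot s_{\alpha\beta}}\geq 0.$$
This is \cite[Theorem 7.2]{DRX}. It follows at once from the identity
\begin{equation}\label{ratio}
\frac{s_{ij}}{s_{i1}}=\frac{\dot s_{\alpha\beta}}{\dot s_{\alpha 1}},
\end{equation}
and the work lies in establishing \eqref{ratio}. In \cite{DRX}, following \cite{X1}, this is done by determining the joint spectrum of two families of operators on the fusion algebra of all $A$-modules, local or not. That argument needs the commutativity of the two families, the Verlinde diagonalization and the unitarity of the $S$-matrices, and the theorem of Kirillov and Ostrik that branching intertwines the $S$-matrices.

The proof given here needs none of these. Let $\lambda$ be a simple object whose induced module is simple and local. Then $\lambda$ has trivial monodromy with $A$. So a loop labelled $\lambda$ acts on $A\boxtimes\mu$ by the same scalar as on the simple object $\mu$. A simple module containing $\mu$ is a quotient of $A\boxtimes\mu$, so the loop acts on it by this scalar too. Taking the trace gives \eqref{ratio}. Only the definitions and the basic properties of $A$-modules are used, and the categories need not be modular.

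The tools are classical. The loop operator, and the fact that it ignores centralized objects, come from the theory of M\"uger centralizers; see \cite[Section 2]{M} and \cite[Section 3]{DGNO}. The relation between locality of an induced module and trivial monodromy is \cite[Proposition 2.65]{CKM}. The closest earlier statement known to us is that induction preserves Hopf links between two objects whose induced modules are both local \cite[Section 2]{CKM}. It does not apply here, because $A\boxtimes\mu$ is usually not local. The expression of $S$-matrix entries through twists was applied to diagonal cosets in \cite[Lemma 2.2]{X1}, and to the case of invertible $W^\beta$ in the proof of \cite[Theorem 6.6]{DRX}. What is new is the direct derivation of \eqref{ratio} from these tools.

Section 2 fixes notation for ribbon fusion categories and lists the facts we quote. Section 3 describes the coset setting. The Kac-Wakimoto Hypothesis is proved in Section 4. Section 5 is not needed for that proof. It gives short derivations of two other results of \cite{DRX}, the dimension formula and the joint spectrum theorem.

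\section{Basics on ribbon fusion categories}

All categories are over $\mathbb C$, and associativity constraints are suppressed. As in \cite{DRX}, the symbol $\boxtimes$ denotes the tensor product within a category and $\otimes$ the Deligne product. We write $\Or(\DD)$ for the set of isomorphism classes of simple objects of $\DD$, $X'$ for the dual of $X$, and $\la X,Y\ra=\dim\Hom(X,Y)$.

Let $\DD$ be a ribbon fusion category with braiding $c$, twist $\theta$, trace $\tr$ and dimensions $d_X=\tr\id_X$ (see \cite[Chapter 8]{EGNO}). Simple objects have nonzero dimension. For arbitrary objects $X,Y$ put
$$m_{X,Y}=c_{Y,X}\circ c_{X,Y},\qquad \tilde s(X,Y)=\tr m_{X,Y}.$$
The twist satisfies $\theta_{X\boxtimes Y}=m_{X,Y}\circ(\theta_X\boxtimes\theta_Y)$. So whenever $\theta_X$ and $\theta_Y$ are scalars,
\begin{equation}\label{twist}
\tilde s(X,Y)=\frac{\tr\theta_{X\boxtimes Y}}{\theta_X\theta_Y}.
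\end{equation}
Let $h_Y(X)\in\End(X)$ be the partial trace of $m_{X,Y}$ over the factor $Y$. Pictorially it is a loop labelled $Y$ around a strand labelled $X$. It is natural in $X$ because the braiding is, and its trace is $\tilde s(X,Y)$. By Schur's lemma,
\begin{equation}\label{loop}
h_Y(\mu)=\frac{\tilde s(\mu,Y)}{d_\mu}\,\id_\mu\qquad\text{for }\mu\in\Or(\DD).
\end{equation}

A \emph{regular commutative algebra} in $\DD$ is a commutative associative unital algebra $A$ with $\la 1,A\ra=1$ which satisfies the standing conditions of \cite{KO}: the pairing $A\boxtimes A\to A\to 1$ is nondegenerate, $d_A\neq0$ and $\theta_A=\id$. Let $\DD_A$ be the category of left $A$-modules. A module $M$ is \emph{local} if its action $A\boxtimes M\to M$ is unchanged by composition with $m_{A,M}$, and $\DD_A^0$ is the category of local modules. The module induced from $X\in\DD$ is $a_X=A\boxtimes X$. We quote three facts from \cite[Section 1 and Theorem 3.3]{KO}.

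\begin{enumerate}
\item[(A1)] $\DD_A$ is a fusion category with product $\boxtimes_A$, and $X\mapsto a_X$ is a tensor functor. For $M\in\DD_A$ we have $\Hom_A(a_X,M)\cong\Hom_\DD(X,M)$, and $a_X\boxtimes_AM\cong X\boxtimes M$ as objects of $\DD$.
\item[(A2)] $\DD_A^0$ is a ribbon fusion category. The twist of $M\in\DD_A^0$ is the twist $\theta_M$ of the underlying object of $\DD$.
\item[(A3)] The dimension of $M$ in $\DD_A^0$ is $\dim_AM=d_M/d_A$.
\end{enumerate}

We write $\tr_A$ and $\tilde s_A$ for $\tr$ and $\tilde s$ computed in $\DD_A^0$. The twist is a scalar on each simple summand of a local module $N$, so (A2) and (A3) give
\begin{equation}\label{trace}
\tr_A\theta_N=\frac{\tr\theta_N}{d_A}.
\end{equation}

\begin{rem}
The conditions of \cite{KO} are not spelled out in \cite{DRX}, where $\DD$ is pseudo unitary and $\DD_A$ is taken to be a fusion category. In that situation they are automatic. Indeed $d_A>0$, and semisimplicity of $\DD_A$ makes $A$ a connected \'etale algebra. Such an algebra has a nondegenerate pairing \cite[Proposition 2.7 and Remark 3.4]{DMNO} and, in a pseudo unitary category, trivial twist \cite[Lemma 2.2.4]{S}. So no generality is lost.
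\end{rem}

\section{Categorical coset theory}

We recall the setting of \cite[Section 4]{DRX}. Let $\CC_1,\CC_2$ be modular tensor categories, $A$ a regular commutative algebra in $\CC_1\otimes\CC_2$, and $\CC=(\CC_1\otimes\CC_2)_A^0$. Write $\Or(\CC_1)=\{W^\alpha\mid\alpha\in J\}$ and $\Or(\CC)=\{M^i\mid i\in I\}$, with $W^1=1_{\CC_1}$ and $M^1=A$. In $\CC_1\otimes\CC_2$ we can decompose
$$M^i\cong\bigoplus_{\alpha\in J_i}W^\alpha\otimes M^{(i,\alpha)},\qquad 0\neq M^{(i,\alpha)}\in\CC_2,$$
for a subset $J_i$ of $J$. There are two assumptions.
\begin{enumerate}
\item[(H1)] $\CC_1$ and $\CC_2$ are pseudo unitary: categorical and Frobenius-Perron dimensions agree.
\item[(H2)] $M^{(1,1)}=1_{\CC_2}$ and $\la 1_{\CC_2},M^{(1,\alpha)}\ra=\delta_{1,\alpha}$.
\end{enumerate}

Put $d_\alpha=d_{W^\alpha}$ and $d_i=\dim_AM^i$. These numbers are positive by (H1) and (A3). The normalized $S$-matrices of $\CC_1$ and $\CC$ are
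$$\dot s_{\alpha\beta}=\frac{\tilde s(W^\alpha,W^\beta)}{\sqrt{\dim\CC_1}},\qquad s_{ij}=\frac{\tilde s_A(M^i,M^j)}{\sqrt{\dim\CC}}.$$
In particular $\dot s_{\alpha1}=d_\alpha/\sqrt{\dim\CC_1}>0$ and $s_{i1}=d_i/\sqrt{\dim\CC}>0$. Abbreviate $a_{W^\beta\otimes1_{\CC_2}}$ to $a_{\beta\otimes1}$. The \emph{Kac-Wakimoto set} is
$$\KW=\{\beta\in J\mid a_{\beta\otimes1}\in\CC\}.$$

The next lemma is contained in \cite[Section 4]{DRX}, and we include its proof. It shows that every $\beta\in\KW$ determines an index $j$ with $M^j\cong a_{\beta\otimes 1}$, and that these pairs $(j,\beta)$ are exactly those whose multiplicity object contains the vacuum, as in \cite{KW}.

\begin{lem}\label{simple}
Each $a_{\beta\otimes1}$ is a simple $A$-module. The multiplicity $\la1_{\CC_2},M^{(j,\beta)}\ra$ is $1$ if $M^j\cong a_{\beta\otimes1}$ and $0$ otherwise.
\end{lem}
\begin{proof}
By (A1) and (H2),
$$\la a_{\beta\otimes1},a_{\beta\otimes1}\ra=\sum_{\gamma\in J_1}\la W^\beta,W^\gamma\boxtimes W^\beta\ra\la1_{\CC_2},M^{(1,\gamma)}\ra=1.$$
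The second claim follows, since $\la1_{\CC_2},M^{(j,\beta)}\ra=\la a_{\beta\otimes1},M^j\ra$ by (A1).
\end{proof}

\section{Kac-Wakimoto Hypothesis}

We begin with a statement about an arbitrary ribbon fusion category $\DD$ and a regular commutative algebra $A\in\DD$.

\begin{thm}\label{general}
Let $\lambda,\mu\in\Or(\DD)$ and assume that $a_\lambda$ is simple and local. If $M$ is a simple local $A$-module containing $\mu$, then
$$\frac{\tilde s_A(M,a_\lambda)}{\dim_AM}=\frac{\tilde s(\mu,\lambda)}{d_\mu}.$$
\end{thm}

\begin{proof}
Call the right-hand side $t$. By (A2) the twists of $M$ and $a_\lambda$ are scalars. The latter scalar is $\theta_\lambda$, because $a_\lambda$ contains $\lambda$. Since also $\theta_{A\boxtimes\lambda}=m_{A,\lambda}\circ(\theta_A\boxtimes\theta_\lambda)=\theta_\lambda m_{A,\lambda}$, we have $m_{A,\lambda}=\id$. The hexagon axioms now give
$$m_{A\boxtimes\mu,\lambda}=(\id_A\boxtimes c_{\lambda,\mu})\circ(m_{A,\lambda}\boxtimes\id_\mu)\circ(\id_A\boxtimes c_{\mu,\lambda})=\id_A\boxtimes m_{\mu,\lambda}.$$
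Take the partial trace over $\lambda$ and use \eqref{loop} to get $h_\lambda(A\boxtimes\mu)=t\,\id$.

By (A1) there is a nonzero module map $A\boxtimes\mu\to M$, and it is onto since $M$ is simple. Naturality of $h_\lambda$ then gives $h_\lambda(M)=t\,\id$, and so $\tilde s(M,\lambda)=t\,d_M$.

Finally, $M\boxtimes_Aa_\lambda\cong M\boxtimes\lambda$ in $\DD$ by (A1) and the braidings. Using \eqref{twist} in $\DD_A^0$, then \eqref{trace}, then \eqref{twist} in $\DD$, we obtain
\[
\tilde s_A(M,a_\lambda)=\frac{\tr_A\theta_{M\boxtimes_Aa_\lambda}}{\theta_M\theta_\lambda}=\frac{\tr\theta_{M\boxtimes\lambda}}{d_A\,\theta_M\theta_\lambda}=\frac{\tilde s(M,\lambda)}{d_A}=t\dim_AM.\qedhere
\]
\end{proof}

We return to the setting of Section 3.

\begin{thm}[Kac-Wakimoto Hypothesis]\label{KWH}
Let $i\in I$, $\alpha\in J_i$, $\beta\in\KW$ and $M^j=a_{\beta\otimes1}$. Then \eqref{ratio} holds, and
$$s_{ij}\overline{\dot s_{\alpha\beta}}=\frac{s_{i1}}{\dot s_{\alpha1}}\,|\dot s_{\alpha\beta}|^2\geq0.$$
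\end{thm}

\begin{proof}
Choose a simple summand $x$ of $M^{(i,\alpha)}$. Apply Theorem \ref{general} to $\DD=\CC_1\otimes\CC_2$, $M=M^i$, $\mu=W^\alpha\otimes x$ and $\lambda=W^\beta\otimes1_{\CC_2}$. This gives
$$\frac{s_{ij}}{s_{i1}}=\frac{\tilde s_A(M^i,M^j)}{d_i}=\frac{\tilde s(W^\alpha,W^\beta)\,d_x}{d_\alpha d_x}=\frac{\dot s_{\alpha\beta}}{\dot s_{\alpha1}}.$$
Multiply by $s_{i1}\overline{\dot s_{\alpha\beta}}$ and recall that $s_{i1}$ and $\dot s_{\alpha1}$ are positive.
\end{proof}

\begin{rem}
The proof does not use the invertibility of any $S$-matrix, so Theorem \ref{KWH} also holds when $\CC_1$ and $\CC_2$ are only ribbon fusion categories. Assumption (H1) enters only through the sign of $s_{i1}/\dot s_{\alpha1}$, and (H2) only through Lemma \ref{simple}.
\end{rem}

\section{More results on $S$-matrices}

In this section modularity is used. Let $\DD$ be a modular tensor category and $A\in\DD$ a regular commutative algebra. Let $M^i$ be the simple objects of $\CC=\DD_A^0$, and let $b$ be the matrix with entries $b_{i\mu}=\la a_\mu,M^i\ra$ for $\mu\in\Or(\DD)$. By \cite[Section 4]{KO}, $\CC$ is modular, and with the normalization $\sqrt{\dim\CC}=\sqrt{\dim\DD}/d_A$ the normalized $S$-matrices satisfy
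\begin{equation}\label{branch}
s\,b=b\,s^\DD.
\end{equation}
We also use the standard properties of a normalized $S$-matrix \cite[Chapter 8]{EGNO}. It is symmetric and unitary, $s_{j'i}=\overline{s_{ji}}$, and $s_{1i}$ is real and nonzero. The fusion algebra is semisimple, with characters $M^j\mapsto s_{ji}/s_{1i}$.

First we deduce the dimension formula \cite[Theorem 6.5]{DRX}, together with the criterion for $c_i=1$ in \cite[Theorem 6.6]{DRX}, from \eqref{ratio}.

\begin{thm}
In the setting of Section 3, for $i\in I$ and $\alpha\in J_i$ we have
$$\dim M^{(i,\alpha)}=c_id_id_\alpha,\qquad c_i=\frac{\sum_{\gamma\in J_1}d_\gamma^2}{\sum_{\gamma\in J_i}d_\gamma^2}\leq1.$$
All $c_i$ are equal to $1$ if and only if $\KW$ is a group.
\end{thm}

\begin{proof}
In sums over $\beta\in\KW$, define $j$ by $M^j=a_{\beta\otimes1}$; note that $d_j=d_\beta$. Let $\ddot s$ be the normalized $S$-matrix of $\CC_2$. Then \eqref{branch} reads $b(1\otimes\ddot s)=s\,b\,(\overline{\dot s}\otimes1)$. Take the entry in row $i$ and column $W^\alpha\otimes1_{\CC_2}$. By Lemma \ref{simple} and \eqref{ratio},
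$$\ddot s_{11}\dim M^{(i,\alpha)}=\sum_{\beta\in\KW}s_{ij}\overline{\dot s_{\alpha\beta}}=s_{i1}\dot s_{\alpha1}\sum_{\beta\in\KW}\Big|\frac{s_{ij}}{s_{i1}}\Big|^2.$$
Dividing by the case $i=\alpha=1$ gives $\dim M^{(i,\alpha)}=c_id_id_\alpha$ with
$$c_i=\frac{\sum_{\beta\in\KW}|s_{ij}/s_{i1}|^2}{\sum_{\beta\in\KW}d_\beta^2}.$$
Here $c_1=1$. Also $c_i\leq1$, since $s_{ij}/s_{i1}=\dot s_{\alpha\beta}/\dot s_{\alpha1}$ is an eigenvalue of the fusion matrix of $W^\beta$, whose spectral radius is $d_\beta$. The stated value of $c_i$ follows from
$$d_Ad_i=\sum_{\gamma\in J_i}d_\gamma\dim M^{(i,\gamma)}=c_id_i\sum_{\gamma\in J_i}d_\gamma^2$$
and its case $i=1$.

By unitarity, $\sum_is_{i1}^2=1$ and $\sum_is_{i1}^2c_i=|\KW|/\sum_{\beta\in\KW}d_\beta^2$. So all $c_i$ are $1$ exactly when $d_\beta=1$ for all $\beta\in\KW$. As local modules are closed under products, summands and duals, this says that $\KW$ is a group.
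\end{proof}

The joint spectrum theorem \cite[Theorem 7.1]{DRX} is no longer needed for the Kac-Wakimoto Hypothesis. For completeness we show that the argument of \cite{X1,DRX} for it can be condensed into the computation of one norm. Here $\DD$ is again any modular tensor category, and $K(\DD_A)$ is the complex fusion algebra of $\DD_A$.

\begin{thm}
The module $M^i$ is a summand of $a_\mu$ if and only if there is a nonzero $v\in K(\DD_A)$ such that
$$M^jv=\frac{s_{ji}}{s_{1i}}\,v,\qquad a_\lambda v=\frac{s^\DD_{\lambda\mu}}{s^\DD_{1\mu}}\,v\qquad\text{for all $j$ and all }\lambda\in\Or(\DD).$$
\end{thm}

\begin{proof}
The two families of equations are equivalent to $ev=v$ and $fv=v$ respectively, where
$$e=s_{1i}\sum_j\overline{s_{ji}}\,M^j,\qquad f=s^\DD_{1\mu}\sum_\lambda\overline{s^\DD_{\lambda\mu}}\,a_\lambda$$
are the images of the minimal idempotents of $K(\CC)$ and $K(\DD)$ belonging to the two characters. These idempotents commute, because $a_\lambda\boxtimes_AN\cong N\boxtimes_Aa_\lambda$ for all $N\in\DD_A$ \cite[Section 3]{DMNO}. Hence $v$ exists if and only if $ef\neq0$.

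Let $(\ ,\ )$ be the hermitian form on $K(\DD_A)$, linear in the first variable, for which the simple modules are orthonormal. Multiplication by $N'$ is adjoint to multiplication by $N$, so $e$ and $f$ act as self-adjoint operators. By \eqref{branch} and unitarity,
\[
(ef,ef)=(f,e)=s_{1i}s^\DD_{1\mu}\,\big(s\,b\,\overline{s^\DD}\big)_{i\mu}=s_{1i}s^\DD_{1\mu}\,b_{i\mu}.
\]
Thus $ef\neq0$ if and only if $b_{i\mu}\neq0$.
\end{proof}

\begin{thebibliography}{DGNO}

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} \textbf{295} (2024); arXiv:1705.05017.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} \textbf{677} (2013), 135--177.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, Coset constructions and Kac-Wakimoto Hypothesis, arXiv:2404.00778.

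\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, On braided fusion categories I, \emph{Selecta Math. (N.S.)} \textbf{16} (2010), 1--119.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Virasoro algebras and coset space models, \emph{Phys. Lett. B} \textbf{152} (1985), 88--92.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, Modular and conformal invariance constraints in representation theory of affine algebras, \emph{Adv. Math.} \textbf{70} (1988), 156--236.

\bibitem[KO]{KO} A. Kirillov Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} \textbf{171} (2002), 183--227.

\bibitem[M]{M} M. M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc.} \textbf{87} (2003), 291--308.

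\bibitem[S]{S} A. Schopieray, Level bounds for exceptional quantum subgroups in rank two, \emph{Internat. J. Math.} \textbf{29} (2018); arXiv:1706.02265.

\bibitem[X1]{X1} F. Xu, Algebraic coset conformal field theories II, \emph{Publ. Res. Inst. Math. Sci.} \textbf{35} (1999), 795--824.

\bibitem[X2]{X2} F. Xu, On a conjecture of Kac-Wakimoto, \emph{Publ. Res. Inst. Math. Sci.} \textbf{37} (2001), 165--190.

\end{thebibliography}
\end{document}
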